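\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\D}{\mathcal D}
\newcommand{\Sw}{\mathcal S_w}
\newcommand{\Ptwo}{\mathcal P_2(\mathbb R^d)}
\newcommand{\br}[2]{\mathopen{[\mkern-3mu[}#1,#2\mathclose{]\mkern-3mu]}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\title{Commutation of nonlocal flows without particle approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Boulard, Hayat, Piccoli and Tr\'elat have shown that two nonlocal flows on the Wasserstein space commute exactly when the Lie-Lions bracket of their velocity fields is zero. Their proof passes through systems of $N$ particles and a mean-field limit. We give a direct proof under the same first-order hypotheses. One implication is a Gronwall estimate in $L^2$. The other is the symmetry of mixed partial derivatives, applied to the position of a single atom. The chain rule used in the first implication also reduces their commutator and Baker-Campbell-Hausdorff estimates, for both of their classes of kernels, to one Taylor expansion in time.
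\end{abstract}

\section{Introduction}

Denote by $\Ptwo$ the set of Borel probability measures on $\R^d$ for which $M_2(\mu)=(\int|x|^2\,d\mu)^{1/2}$ is finite, and by $W_2$ the quadratic Wasserstein distance. A nonlocal vector field $f:\R^d\times\Ptwo\to\R^d$ moves a population of law $\mu_t$ according to
\begin{equation}\label{continuity}
\partial_t\mu_t+\operatorname{div}\big(f(\cdot,\mu_t)\mu_t\big)=0,
\end{equation}
and $\Phi^f_t$ stands for the resulting flow on $\Ptwo$. Boulard, Hayat, Piccoli and Tr\'elat \cite{BHPT} proved that the effect of exchanging two such flows is governed by the \emph{Lie-Lions bracket}
\begin{equation}\label{bracket}
\br fg=\D_fg-\D_gf,\qquad
\D_fg(x,\mu)=\underbrace{\partial_xg(x,\mu)f(x,\mu)}_{\text{motion of the point}}+\underbrace{\int\partial_\mu g(x,\mu)(y)f(y,\mu)\,d\mu(y)}_{\text{motion of the law}},
\end{equation}
where $\partial_\mu$ is the Lions derivative. Our aim is to give simpler proofs of their two theorems, with unchanged hypotheses.

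\paragraph{Commutation criterion.}
The main result of \cite{BHPT}, Theorem~2.11 there and Theorem~\ref{thm:commutation} below, says that the flows commute if and only if $\br fg=0$. Equation \eqref{continuity} lifts to an ordinary differential equation on $L^2$, but the lifted field need not be Fr\'echet differentiable, even for $f(x)=\sin x$ \cite[Remark~3.5]{BHPT}. The proof in \cite{BHPT} therefore works with particle systems. It computes their brackets, shows that they determine the nonlocal bracket, and applies the finite-dimensional criterion, which uses differentiable dependence on the initial data. It then returns to general laws by density of empirical measures and stability in $W_2$.

None of these steps is needed. The lifted fields are locally Lipschitz and can be differentiated along curves (Lemma~\ref{lem:chain}). If the bracket vanishes, an Euler step of length $s$ for $g$ therefore turns a trajectory of $f$ into a solution of the same equation up to $o(s)$, and Gronwall's inequality gives commutation. For the converse, take a law with exactly one atom. The flows preserve this property, so the position of the atom can be read off the law. If the flows commute, this position is one function of the two times, and its two mixed derivatives are $\D_fg$ and $\D_gf$.

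\paragraph{Quantitative formulas.}
For fields that are polynomial in the law, \cite[Theorem~3.4 and Proposition~3.7]{BHPT} give commutator and Baker-Campbell-Hausdorff (BCH) formulas with cubic remainders. The proof combines weighted derivative bounds for particle fields, a dimension-free expansion of flows \cite[Lemmas~A.2 and~A.3]{BHPT} and a limit $N\to\infty$. Here these are replaced by Taylor's formula along a trajectory. A single estimate (Theorem~\ref{thm:quantitative}) contains both formulas for both classes of kernels.

\paragraph{Related work.}
The bracket \eqref{bracket} also occurs in \cite{DSP}, for cylindrical fields, and in \cite{GPS}, for fields with a smooth lift to a space of bounded continuous maps. As reported in \cite{BHPT}, a 2026 work of Vicari, which we have not consulted, identifies it with the commutator of the lifts, using Hadamard derivatives at bounded random variables. Lemma~\ref{lem:chain} is a statement of this kind at every point of $L^2$. We know of no earlier proof of Theorem~\ref{thm:commutation} other than that of \cite{BHPT}.

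For nonsmooth local fields, commutation is studied in \cite{RS,RST,CT}, and for flows on metric spaces in \cite{Calcaterra}. Our Gronwall step is the classical variational argument written with difference quotients. Rigoni, Stepanov and Trevisan estimate the same difference, for Sobolev fields on $\R^d$, in \cite[proof of Theorem~4.1]{RST}. The device of inserting a small mass at a prescribed point comes from \cite[Lemma~2.10]{BHPT}. Iterating Taylor's formula on observables is the method of chronological calculus (see \cite[Chapter~2]{AS} and \cite{KL}). Propositions~\ref{prop:flow} and~\ref{prop:closure} only ensure that the flows in the statements exist. They are proved for completeness, along the lines of \cite[Propositions~2.4 and~3.2]{BHPT}.

\medskip
Section~\ref{sec:commutation} contains the whole proof of the criterion, and Section~\ref{sec:formulas} that of the quantitative formulas. Section~\ref{sec:conclusion} records what the arguments actually use.

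\section{Nonlocal flows and commutation}\label{sec:commutation}

\subsection{Regularity and lifted flows}

Let $\HH=L^2((0,1);\R^d)$, with norm $\|\cdot\|$, and let $\mu_X$ be the law of $X\in\HH$ under Lebesgue measure. Every law in $\Ptwo$ is of this form, and $W_2(\mu,\nu)$ is the infimum of $\|X-Y\|$ over $\mu_X=\mu$ and $\mu_Y=\nu$. A nonlocal field $f$ has two lifts,
$$
\widetilde f(x,X)=f(x,\mu_X),\qquad \widehat f(X)(\omega)=\widetilde f(X(\omega),X).
$$
The following hypothesis is \cite[Assumption~2.3]{BHPT}.

\begin{assumption}\label{ass}
The lift $\widetilde f$ is of class $C^1$ on $\R^d\times\HH$ in the sense of Fr\'echet, and $|f(x,\mu)|\le C(1+|x|+M_2(\mu))$ for some constant $C$. On each set $\{\|X\|\le R\}$, the operator norms of its partial derivatives obey $\|\partial_x\widetilde f\|\le C_R$ and $\|\partial_X\widetilde f\|\le C_R(1+|x|)$.
\end{assumption}

Changing first the random variable and then the point, we get
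\begin{equation}\label{lip}
|\widetilde f(x,X)-\widetilde f(y,Y)|\le C_R\big(|x-y|+(1+|x|)\|X-Y\|\big)\qquad\text{for }\|X\|,\|Y\|\le R.
\end{equation}
So $\widehat f:\HH\to\HH$ is Lipschitz on balls, and it has linear growth. By the Cauchy-Lipschitz theorem, $\dot X=\widehat f(X)$ has a global flow $\Psi^f_t$, which is continuous on $\R\times\HH$ and bounded on bounded sets.

\begin{proposition}\label{prop:flow}
Let $f$ satisfy Assumption~\ref{ass}, and let $X\in\HH$ have law $\mu$. The law of $\Psi^f_tX$ is the only weak solution of \eqref{continuity} in $C(\R;\Ptwo)$ starting from $\mu$; we denote it by $\Phi^f_t\mu$. Moreover, $\Psi^f_tX=T_t\circ X$ for some homeomorphism $T_t$ of $\R^d$.
\end{proposition}

\begin{proof}
Differentiating $\mathbb E[\varphi(\Psi^f_tX)]$ for $\varphi\in C_c^\infty(\R^d)$ shows that this law is a solution. Let $\nu_t$ be any solution starting from $\mu$. By \eqref{lip}, the field $v_t=f(\cdot,\nu_t)$ is continuous in $(t,x)$. On compact time intervals, it is uniformly Lipschitz in $x$. Its flow $T_t$ thus consists of homeomorphisms, with linear growth on such intervals.

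We use the representation formula for the linear equation \cite[Proposition~8.1.8]{AGS}: a narrowly continuous curve of probability measures solving $\partial_t\nu_t+\operatorname{div}(v_t\nu_t)=0$ on $[0,\tau]$ equals $(T_t)_\#\nu_0$, provided that $\int|v_t|\,d\nu_t$ and $\sup_B|v_t|+\operatorname{Lip}(v_t,B)$ are integrable on $[0,\tau]$ for every compact $B$. It applies here in both directions of time. Hence $X_t=T_t\circ X$ has law $\nu_t$, is continuous in $\HH$, and satisfies $X_t=X+\int_0^t\widehat f(X_a)\,da$. It follows that $X_t=\Psi^f_tX$.
\end{proof}

\subsection{Lie-Lions bracket and a chain rule}

Let $f$ and $g$ satisfy Assumption~\ref{ass}. The Lions derivative is defined by $\partial_X\widetilde g(x,X)Y=\mathbb E[\partial_\mu g(x,\mu_X)(X)Y]$ (see \cite[Section~5.2]{CD}). The definition \eqref{bracket} therefore reads
\begin{equation}\label{total}
\D_fg(x,\mu_X)=D\widetilde g(x,X)\big(\widetilde f(x,X),\widehat f(X)\big).
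\end{equation}
In particular, $\D_fg(x,\mu_X)$ is a continuous function of $(x,X)$.

\begin{lemma}\label{lem:chain}
If $X_t=X+t\widehat f(X)+o(t)$ in $\HH$, then $\widehat g(X_t)=\widehat g(X)+t\,\widehat{\D_fg}(X)+o(t)$ in $\HH$.
\end{lemma}

\begin{proof}
Since $\widehat g$ is Lipschitz on balls, we may assume $X_t=X+tH$, where $H=\widehat f(X)$. By \eqref{total}, the quotient $(\widehat g(X_t)-\widehat g(X))/t$ tends to $\D_fg(X(\omega),\mu_X)$ at each $\omega$. By \eqref{lip}, it is dominated for $|t|\le1$ by $C_R(|H|+(1+|X|)\|H\|)\in L^2$. So it converges in $\HH$.
\end{proof}

\subsection{Commutation criterion}

\begin{theorem}[{\cite[Theorem~2.11]{BHPT}}]\label{thm:commutation}
Two fields $f,g$ satisfying Assumption~\ref{ass} have global flows on $\Ptwo$, and these two properties are equivalent:
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item $\br fg$ vanishes identically on $\R^d\times\Ptwo$;
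\item $\Phi^f_t\circ\Phi^g_s=\Phi^g_s\circ\Phi^f_t$ on $\Ptwo$, for all real $s$ and $t$.
\end{enumerate}
\end{theorem}

\begin{proof}
The flows are given by Proposition~\ref{prop:flow}.

\smallskip
(i) $\Rightarrow$ (ii). Fix $X\in\HH$ and $t\in\R$, and let $I$ be the segment between $0$ and $t$. For $a\in I$ and $|s|\le1$, put
$$
X_a=\Psi^f_aX,\qquad Y_a=\Psi^f_a\Psi^g_sX,\qquad Z_a=X_a+s\,\widehat g(X_a).
$$
These points lie in a fixed ball, on which $\widehat f$ and $\widehat g$ are $L$-Lipschitz. With a dot denoting $d/da$, Lemma~\ref{lem:chain} gives
$$
\dot Z_a=\widehat f(X_a)+s\,\widehat{\D_fg}(X_a),\qquad
\widehat f(Z_a)=\widehat f(X_a)+s\,\widehat{\D_gf}(X_a)+o(s).
$$
By (i), the defect $\rho_s(a)=\|\dot Z_a-\widehat f(Z_a)\|$ is $o(s)$ for each $a$. By the Lipschitz bounds, it is at most $L|s|(\|\widehat f(X_a)\|+\|\widehat g(X_a)\|)$. Since $\dot Y_a=\widehat f(Y_a)$ and $Y_0-Z_0=o(s)$, Gronwall's inequality and dominated convergence yield
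$$
\|Y_t-Z_t\|\le e^{L|t|}\Big(\|Y_0-Z_0\|+\int_I\rho_s(a)\,da\Big)=o(s).
$$
In other words, $\frac d{ds}\big|_{s=0}\Psi^f_t\Psi^g_sX=\widehat g(\Psi^f_tX)$. Applying this at every point of the $g$-orbit of $X$ shows that $s\mapsto\Psi^f_t\Psi^g_sX$ is an integral curve of $\widehat g$. By uniqueness, it equals $\Psi^g_s\Psi^f_tX$. Taking laws gives (ii).

\smallskip
(ii) $\Rightarrow$ (i). Fix $x\in\R^d$, and suppose first that $x$ is the one and only atom of $\mu_X$. By Proposition~\ref{prop:flow},
$$
U(t,s)=\Psi^f_t\Psi^g_sX\qquad\text{and}\qquad V(t,s)=\Psi^g_s\Psi^f_tX
$$
are images of $X$ under homeomorphisms of $\R^d$. Each is therefore constant on the set $\{X=x\}$, and that constant is the only atom of its law. By (ii) the two laws agree, so the two constants are the same point $p(t,s)$. Averaging $\partial_tU=\widehat f(U)$ and $\partial_sV=\widehat g(V)$ over $\{X=x\}$, and using $\mu_U=\mu_V$, we find
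$$
\partial_tp=\widetilde f(p,U)=\widetilde f(p,V),\qquad \partial_sp=\widetilde g(p,V)=\widetilde g(p,U).
$$
Differentiate $\widetilde f(p,V)$ in $s$ and $\widetilde g(p,U)$ in $t$. By \eqref{total},
$$
\partial_s\partial_tp=\D_gf(p,\mu_V),\qquad \partial_t\partial_sp=\D_fg(p,\mu_U).
$$
Both sides are continuous in $(t,s)$, so Schwarz's theorem at $(0,0)$ gives $\br fg(x,\mu_X)=0$.

Such variables $X$ are dense in $\HH$. Indeed, given finitely valued $S_n\to S$ in $\HH$ and a unit vector $e$, the variables equal to $x$ on $(0,1/n)$ and to $S_n(\omega)+\omega e/n$ elsewhere converge to $S$ and have no atom but $x$. Since $\br fg(x,\mu_X)$ is continuous in $X$, (i) follows.
\end{proof}

\section{Polynomial fields and flow formulas}\label{sec:formulas}

\subsection{Weighted kernels}

Let $w$ be either the weight $(1+|x|^2)^{1/2}$ or the constant $1$. We say that a smooth function $K(z_0,\dots,z_m)$ of $m+1$ points of $\R^d$ has \emph{order} $(r_0,\dots,r_m)$ if, for all multi-indices,
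\begin{equation}\label{order}
|\partial_{z_0}^{\alpha_0}\cdots\partial_{z_m}^{\alpha_m}K|\le C_{\alpha_0,\dots,\alpha_m}\prod_{j=0}^m w(z_j)^{r_j-|\alpha_j|}.
\end{equation}
Orders add under products. A derivative in $z_j$ lowers $r_j$ by one, and an unused variable has order zero.

\begin{definition}
The class $\Sw$ consists of the fields $u(x,\mu)=\int K_u(x;\boldsymbol y)\,d\mu^{\otimes m}(\boldsymbol y)$, where $m\ge0$ and $K_u$ has order $(1,0,\dots,0)$.
\end{definition}

Adding unused variables shows that $\Sw$ is a vector space. Symmetrizing $K_u$ in $\boldsymbol y$ changes neither its order nor $u$. So $\Sw$ is the class $\mathcal S^1_L$ of \cite{BHPT} for the first weight, and the class $\mathcal B_L$ for the second. We put $\Lambda(X)=\|w(X)\|_{L^2}$. This $1$-Lipschitz function on $\HH$ is at most $1+M_2(\mu_X)$ in the first case, and equals $1$ in the second.

\begin{proposition}\label{prop:closure}
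Each $u\in\Sw$ satisfies Assumption~\ref{ass} and $\|\widehat u(X)\|\le C\Lambda(X)$. If $f,u\in\Sw$, then $\D_fu\in\Sw$.
\end{proposition}

\begin{proof}
We have $\widetilde u(x,X)=\int K_u(x;X(\omega_1),\dots,X(\omega_m))\,d\boldsymbol\omega$. For bounded $x$, the first and second derivatives of $K_u$ are bounded uniformly in $\boldsymbol y$. By Taylor's formula and Cauchy-Schwarz, $\widetilde u$ has the locally Lipschitz derivative
$$
D\widetilde u(x,X)(\xi,Y)=\int\Big(\partial_xK_u\,\xi+\sum_{j=1}^m\partial_{y_j}K_u\,Y(\omega_j)\Big)\,d\boldsymbol\omega.
$$
The required bounds follow from $|\partial_xK_u|\le C$ and $|K_u|+|\partial_{y_j}K_u|\le Cw(x)$. By \eqref{total}, a kernel of $\D_fu$ is
\begin{equation}\label{kernel}
\partial_xK_u(x;\boldsymbol y)K_f(x;\boldsymbol z)+\sum_{j=1}^m\partial_{y_j}K_u(x;\boldsymbol y)K_f(y_j;\boldsymbol z).
\end{equation}
The first product has order $0+1$ in $x$. The $j$th product in the sum has order $1$ in $x$ and $-1+1$ in $y_j$. All other orders are zero, so \eqref{kernel} has order $(1,0,\dots,0)$.
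\end{proof}

\subsection{Commutator and BCH estimates}

\begin{theorem}\label{thm:quantitative}
Given $v_1,\dots,v_k\in\Sw$, put $v=\sum_iv_i$ and $b=\sum_{i<j}\br{v_i}{v_j}$. Then, for $X\in\HH$ and $|t|\le1$,
\begin{equation}\label{product}
\big\|\Psi^{v_k}_t\cdots\Psi^{v_1}_tX-\Psi^{v+\frac t2b}_tX\big\|\le C\Lambda(X)|t|^3.
\end{equation}
Here $C$ depends only on $d$, $k$, the number of variables of the kernels, and their constants in \eqref{order} up to total order three. In particular, for $f,g\in\Sw$, $\mu\in\Ptwo$ and $|t|\le1$, the distances
$$
W_2\big(\Phi^g_{-t}\Phi^f_{-t}\Phi^g_t\Phi^f_t\mu,\ \Phi^{\br fg}_{t^2}\mu\big)\qquad\text{and}\qquad
W_2\big(\Phi^g_t\Phi^f_t\mu,\ \Phi^{f+g+\frac t2\br fg}_t\mu\big)
$$
are at most $C(1+M_2(\mu))|t|^3$ in the class $\mathcal S^1_L$, and at most $C|t|^3$ in the class $\mathcal B_L$.
\end{theorem}

\begin{proof}
Write $O_n$ for a term of norm at most $C\Lambda(X)|t|^n$. Let $q\in\Sw$. Since $\|\widehat q\|\le C\Lambda$, Gronwall's inequality gives $\Lambda(\Psi^q_aX)\le C\Lambda(X)$ for $|a|\le1$. Let $u$ be an element of $\Sw$ or the field $\iota(x,\mu)=x$, for which $\widehat\iota(X)=X$ and $\D_q\iota=q$. By Lemma~\ref{lem:chain} and Proposition~\ref{prop:closure}, the $n$th derivative of $a\mapsto\widehat u(\Psi^q_aX)$ is $\widehat{\D_q^nu}(\Psi^q_aX)$, and $\D_q^nu\in\Sw$ for $n\ge1$. Taylor's formula then gives
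\begin{equation}\label{taylor}
\widehat u(\Psi^q_tX)=\sum_{j<n}\frac{t^j}{j!}\widehat{\D_q^ju}(X)+O_n\qquad(n\ge1).
\end{equation}

Apply \eqref{taylor} to the last flow of the product, with $u=\iota$ and $n=3$. Then expand the coefficient of $t^j$ along the preceding flow with $n=3-j$, and continue down to $v_1$. This produces the terms of degree at most two in the formal series $e^{t\D_{v_1}}\cdots e^{t\D_{v_k}}\iota$. The coefficient of $t$ is $v$, and that of $t^2$ is
$$
\frac12\sum_i\D_{v_i}v_i+\sum_{i<j}\D_{v_i}v_j=\frac12(\D_vv+b).
$$
Hence
$$
\Psi^{v_k}_t\cdots\Psi^{v_1}_tX=X+t\,\widehat v(X)+\frac{t^2}2\big(\widehat{\D_vv}(X)+\widehat b(X)\big)+O_3.
$$
Now use \eqref{taylor} with $u=\iota$, $n=3$ and $q=v+\frac t2b$. The fields $q$, $\D_qq$ and $\D_q^2q$ are polynomials in $t$ with coefficients in $\Sw$. So the constant is uniform in $|t|\le1$, and $\widehat{\D_qq}(X)=\widehat{\D_vv}(X)+O_1$. We obtain the same expansion for $\Psi^q_tX$, which proves \eqref{product}. By \eqref{kernel}, the fields estimated above involve derivatives of order at most three of the kernels of the $v_i$.

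Finally, the list $(f,g,-f,-g)$ has $v=0$ and $b=2\br fg$, and the list $(f,g)$ has $v=f+g$ and $b=\br fg$. Taking laws in \eqref{product} gives the two bounds in $W_2$.
\end{proof}

Empirical laws are particular elements of $\Ptwo$, so these bounds are uniform in the number of particles.

\section{Concluding remarks}\label{sec:conclusion}

The proof of (i) $\Rightarrow$ (ii) uses little of the nonlocal structure. It applies to any two fields on a Hilbert space that are Lipschitz on balls and of linear growth, provided that the directional derivative of each along the other exists and that the two agree. It also shows that the lifted flows commute, so that each individual ends at the same place in both orders. The proof of (ii) $\Rightarrow$ (i) uses commutation only for small times and for laws with exactly one atom.

\end{document}
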